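\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\pf}{\noindent {\bf Proof: }}
\newcommand{\enpf}{\hfill $\Box$ \vspace{.2in}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\re}{Re}
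\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title{A Converse to Dirichlet's Criterion for Relative Equilibria in the Planar $n$-Vortex Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a relative equilibrium of $n$ point vortices with positive circulations is nonlinearly
stable if and only if it is a strict local minimum, modulo rotation, of the Hamiltonian at fixed
angular impulse. The relative equilibrium may be arbitrarily degenerate, and it need not be isolated.
This removes the nondegeneracy condition from a theorem of Roberts. The criterion extends to
circulations of mixed sign whenever the circulation form is definite on the reduced space, which is
the only situation in which the reduced energy can have an extremum. It follows that, for every choice
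of positive circulations, only finitely many shapes are stable, and that stability is decided by a
Taylor polynomial whose degree depends only on $n$.
\end{abstract}

{\bf Key Words:} Relative equilibria, $n$-vortex problem, nonlinear stability, Lagrange--Dirichlet converse

\section{Introduction}

Rigidly rotating patterns of vortices are observed in superfluids, in electron plasmas and in
simulations of hurricane eyewalls \cite{aref, KS}. Their simplest models are the relative equilibria
of the planar $n$-vortex problem, which are critical points of the Hamiltonian $H$ on a level surface
of the angular impulse $I$. Since $H$ and $I$ are both conserved, Dirichlet's argument shows that a
strict minimum is stable. This paper asks whether a relative equilibrium can be stable for any other
reason.

Roberts \cite{roberts} answered the linear form of the question. For positive circulations, he proved
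that linear stability is equivalent to being a \emph{nondegenerate} minimum, and hence implies
nonlinear stability. He later identified the Morse index with the number of real pairs of eigenvalues
\cite{morse}. For mixed signs, Hu, Portaluri and Xing \cite{HPX} computed the Morse index of a
nondegenerate, spectrally stable solution, and Ohsawa \cite{ohsawa} gave a sufficient condition for
nonlinear stability in terms of a definite Hessian.

These results depend only on second derivatives, so they do not decide the case of a degenerate,
semidefinite Hessian. That case occurs even for identical vortices. The regular heptagon is degenerate
and stable \cite{CS, KY}, whereas the equilateral triangle with a fourth vortex at its center is
degenerate and unstable (Section~\ref{sec:example}). Such configurations have been treated one at a
time, by computing higher order terms.

The corresponding question for Newton's equation $\ddot x = -\nabla U(x)$, with $U$ analytic, goes
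back to Lyapunov and has two parts. If the equilibrium is not a local minimum of $U$, instability was
known under conditions on the leading terms (e.g., \cite{KP}), and was recently proved in general by
Yuan \cite{yuan}. If it is a non-strict minimum, the results we know of require two degrees of freedom
\cite{LP} or further hypotheses on the potential \cite{BMP, BP}. The vortex equations are of first
order, and none of these theorems applies to them directly.

We settle both parts for point vortices. Our main result, Theorem~\ref{thm:main}, says that for any $n$
and any positive circulations, \emph{a relative equilibrium is nonlinearly stable if and only if it is
a strict local minimum, modulo rotation, of $H$ at fixed $I$.} It also covers a class of solutions with
mixed signs, which we call definite. We do not know whether non-strict minima actually occur. Ruling
them out is a case of the open finiteness problem for relative equilibria (see \cite{xue, YZ}), and our
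theorem does not depend on its resolution.

The proof rests on the fact that the reduced Hamiltonian is a K\"ahler potential for the reduced
symplectic form. At a point that is not a minimum, a formal shift of time by $i/2$ turns the equations
into Newton's equations with higher order corrections. We solve these by Yuan's method of regularized
minimization in Hahn series \cite{yuan}, and we realize the formal solution using a theorem of
Aschenbrenner, van den Dries and van der Hoeven \cite{ADH}. At a non-strict minimum there are no
asymptotic solutions. There we construct a curve of equilibria and prove that genuine solutions drift
along it. The estimate uses a Lipschitz vector field of the kind introduced by Mostowski and
Parusi\'nski \cite{most, par}, which we obtain from the selection theorem of Fefferman and Shvartsman
\cite{FS}.

Section~2 reduces the problem by its symmetries. Section~3 states and proves the main theorem and
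derives two consequences. Section~4 works through an example.

\section{Relative Equilibria}

Let $n \geq 3$, and let $z = (z_1, \dots, z_n) \in \C^n$ list the positions of vortices with
circulations $\Gamma_j \neq 0$. Set
$$
(v,w) = \sum_j \Gamma_j v_j \overline{w}_j, \qquad
H(z) = - \sum_{j<k} \Gamma_j \Gamma_k \ln |z_j - z_k|, \qquad I(z) = \tfrac12 (z,z).
$$
The equations of motion $\dot z_j = i \sum_{k \neq j} \Gamma_k/(\overline z_j - \overline z_k)$ are
equivalent to
\begin{equation}
\re\, (i \dot z, v) \; = \; dH(z)\, v \qquad \mbox{for all } v \in \C^n. \label{eq:motion}
\end{equation}
We assume throughout that
$$
\Gamma = \sum_j \Gamma_j \neq 0 \qquad \mbox{and} \qquad L = \sum_{j<k} \Gamma_j \Gamma_k \neq 0,
$$
as is automatic for positive circulations. With $\one = (1, \dots, 1)$, the center of vorticity is
$c = (z,\one)/\Gamma$. The quantities $H$, $I$ and $c$ are conserved.

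A \emph{relative equilibrium} is a configuration $z_0$ for which $e^{i \omega t} z_0$ is a solution
for some real $\omega \neq 0$. Equation (\ref{eq:motion}) gives $c = 0$ and $L = 2 \omega I_0$, where
$I_0 = I(z_0)$. In particular $I_0 \neq 0$. Let $\gamma = \{e^{i\theta} z_0 : \theta \in \R\}$ and
$S = \{c = 0, \, I = I_0\}$. As in \cite{roberts}, $z_0$ is \emph{nonlinearly stable} if for every
$\epsilon > 0$, all solutions starting close enough to $z_0$ stay within $\epsilon$ of $\gamma$ for all
time.

\begin{define}
A relative equilibrium $z_0$ is \emph{definite} if the Hermitian form $(\cdot, \cdot)$ is positive
definite or negative definite on $\cW = \{ v \in \C^n : (v, \one) = (v, z_0) = 0 \}$.
\end{define}

The splitting $\C^n = \C \one \oplus \C z_0 \oplus \cW$ is orthogonal. The signature on $\cW$ is
therefore found by listing the signs of the $\Gamma_j$ and deleting one copy of the sign of $\Gamma$ and
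one copy of the sign of $I_0$. Thus $z_0$ is definite if all circulations have the same sign, or if
$n = 3$. It is also definite if exactly one circulation is negative and $\Gamma$ or $I_0$ is negative,
or if exactly two are negative and $\Gamma$ and $I_0$ both are. The same holds with all signs reversed.

\subsection{Reduction}

Every configuration near $\gamma$ can be written uniquely as $z = c \one + \lambda (z_0 + x)$, with
$c$ and $x \in \cW$ small and $|\lambda|$ near $1$. We call $x$ the \emph{shape} of $z$. The value of
$H$ at the points of $S$ with shape $x$ is
$$
\cH(x) \; = \; H(z_0 + x) + \frac{L}{2} \ln \frac{I(z_0 + x)}{I_0}.
$$
We say that $z_0$ is a \emph{strict local extremum modulo rotation} of $H|_S$ if $0$ is a strict local
extremum of $\cH$. The Levi form of a function $F$ is
$\cL_F[v,w] = \frac12 ( D^2F[v,w] + D^2F[iv,iw] )$.

\begin{lemma} \label{lem:reduce}
We have $d\cH(0) = 0$ and $\cL_\cH(0)[v,w] = \omega \re\,(v,w)$. Along any solution near $\gamma$, the
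shape satisfies
\begin{equation}
\cL_\cH(x)[i \dot x, v] \; = \; \frac{L}{2 I(z - c\one)} \, d\cH(x)\, v \qquad \mbox{for all } v \in \cW.
\label{eq:shape}
\end{equation}
\end{lemma}

\pf
Since $z - c \one$ is also a solution, we may take $c = 0$. The function
$F = H + \frac L2 \ln (I/I_0)$ is invariant under multiplication by nonzero complex numbers, and
$\cH(x) = F(z_0 + x)$. Write $v^\perp = v - (v,z) z/(z,z)$. Since $H$ is locally the real part of a
holomorphic function, $\cL_H = 0$. Differentiating $\ln I$ twice then gives
$$
\cL_F(z)[v,w] \; = \; \frac{L}{2I(z)} \re\, (v^\perp, w^\perp).
$$
By invariance and (\ref{eq:motion}),
$dF(z) v = dF(z) v^\perp = dH(z) v^\perp = \re\,( (i \dot z)^\perp, v^\perp)$. Hence
$\cL_F(z)[i \dot z, v] = (L/2I(z)) \, dF(z) v$. Substitute
$\dot z = \lambda \dot x + (\dot \lambda/\lambda) z$, replace $v$ by $\lambda v$, and use invariance
again to obtain (\ref{eq:shape}). The statements at $x = 0$ follow from the same formulas, because
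$\dot z = i \omega z_0$ there.
\enpf

The factor $L/2I(z - c\one)$ is constant along each solution and close to $\omega$. Since $c$ and
$I(z - c \one)$ are conserved, a solution that starts near $z_0$ stays near $\gamma$ exactly when its
shape stays small. So $z_0$ is nonlinearly stable if and only if $x = 0$ is Lyapunov stable for
(\ref{eq:shape}).

If $z_0$ is not definite, then $\cL_\cH(0)$ takes both signs. So does $D^2\cH(0)$, and $z_0$ is a saddle.
If $z_0$ is definite, choose the sign in $G = \pm (\cH - \cH(0))$ that makes $\cL_G(0)$ positive. Then
$G$ cannot have a local maximum at $0$, so extrema of $\cH$ at $0$ are minima of $G$. Identify $\cW$ with
$\C^d$, $d = n-2$, so that $\cL_G(0)$ is the real Euclidean inner product $\ip{\cdot}{\cdot}$. After a
constant rescaling of time, possibly by a negative factor, (\ref{eq:shape}) becomes
\begin{equation}
i \, g(x) \, \dot x \; = \; \nabla G(x), \qquad \mbox{where } \ip{g(x) v}{w} = \cL_G(x)[v,w].
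\label{eq:K}
\end{equation}
The operator $g$ is symmetric and complex linear, and by its definition
\begin{equation}
D^2G \; i \; = \; i \, (2g - D^2G). \label{eq:anti}
\end{equation}
This is the reduced form of the anticommutation property used in \cite{roberts}. From now on we need
only the following facts about $G$.

\begin{itemize}
\item[{\bf (H)}] $G$ is real analytic near $0 \in \C^d$, the components of $\nabla G$ are rational
functions of the real coordinates with denominators nonzero at $0$, and $G(0) = 0$, $\nabla G(0) = 0$,
$g(0) = \mathrm{Id}$.
\end{itemize}

\subsection{A Second Order Equation}

Write $\nabla G(x) = f(x, \overline x)$ with $f$ holomorphic. Then $g(x) = f_x(x, \overline x)$, and we
set $Q(x) = f_{xx}(x, \overline x)$, a complex bilinear map. As in the theory of Calogero--Moser systems,
differentiating the first order equations produces a mechanical system.

\begin{lemma} \label{lem:newton}
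Let $U = 2G - \frac12 \ip{g^{-1} \nabla G}{\nabla G}$. Every solution of (\ref{eq:K}) conserves $G$ and
satisfies
$$
g(x) \ddot x + Q(x)[\dot x, \dot x] \; = \; - \nabla U(x).
$$
\end{lemma}

\pf
The metric $\ip{g \,\cdot}{\cdot}$ is K\"ahler, with Christoffel symbols $g^{-1} Q$, and (\ref{eq:K})
reads $\dot x = -i \grad G$. Thus $G$ is conserved. Since the Christoffel symbols are complex bilinear,
(\ref{eq:anti}) shows that the covariant Hessian operator $A$ of $G$ satisfies $A i = i (2 - A)$. The
covariant acceleration is therefore $-i A \dot x = i A i \grad G = -(2 - A) \grad G = - \grad U$.
\enpf

\section{A Converse to Dirichlet's Criterion}

\begin{theorem} \label{thm:main}
A definite relative equilibrium $z_0$ is nonlinearly stable if and only if it is a strict local extremum
modulo rotation of $H|_S$. In particular, if $\Gamma_j > 0$ for all $j$, a relative equilibrium is
nonlinearly stable if and only if it is a strict local minimum modulo rotation of $H$ subject to
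$I = I_0$.

When a definite $z_0$ is unstable, it is unstable in each direction of time under perturbations within
$S$. If it is not a local extremum, then some solution in $S \setminus \gamma$ converges to $\gamma$ as
$t \to -\infty$, and some solution in $S \setminus \gamma$ does so as $t \to +\infty$.
\end{theorem}

For positive circulations the constraint $c = 0$ can be omitted. Indeed, at a point with $I = I_0$ and
shape $x$ we have $H = \cH(x) - \frac L2 \ln (1 - \Gamma |c|^2/2I_0)$, which exceeds $\cH(x)$ when
$c \neq 0$. By Section~2, Theorem~\ref{thm:main} is then a consequence of the following statement.

\begin{theorem} \label{thm:K}
Suppose that $G$ satisfies {\bf (H)}, and consider system (\ref{eq:K}).
\begin{itemize}
\item[{\bf (a)}] If $0$ is a strict local minimum of $G$, it is Lyapunov stable.
\item[{\bf (b)}] If $0$ is not a local minimum, some nonconstant solution tends to $0$ as $t \to -\infty$.
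\item[{\bf (c)}] If $0$ is a non-strict local minimum, there is an $\epsilon > 0$ such that solutions
starting arbitrarily near $0$ reach $|x| \geq \epsilon$ in positive time.
\end{itemize}
Parts {\bf (b)} and {\bf (c)} also hold with time reversed.
\end{theorem}

Part {\bf (a)} is Dirichlet's criterion. The map $x(t) \mapsto \overline{x(-t)}$ takes solutions for
$G(x)$ to solutions for $G(\overline x)$, so the last sentence follows from the rest. We prove
{\bf (b)} in Section~\ref{sec:b} and {\bf (c)} in Sections \ref{sec:curve}--\ref{sec:drift}. Standard
facts about semialgebraic and analytic sets can be found in \cite{BCR, BM}.

\subsection{Hahn Series}

Let $\K$ be the field of formal series $\sum a_b s^b$ with real coefficients and a well-ordered set of
real exponents. It is ordered so that $s$ is a positive infinitesimal. The least exponent of a series or
vector $y$ is $\ord y$. In $\K$, we write $y = O(s^b)$ for $\ord y \geq b$ and $y = o(s^b)$ for
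$\ord y > b$. Limits in $\K$ are taken with respect to $\ord$, for which $\K$ is complete. A prime denotes
$d/ds$. We identify $\K[i]^d$ with $\K^{2d}$.

A \emph{Hardy field} will mean a field of germs at $0^+$ of real functions of $s$ that contains $\R(s)$
and is closed under differentiation. Its nonzero elements have constant sign near $0$. Hence a
semialgebraic condition on finitely many of its elements holds either for all small $s$ or for no small
$s$. We use two known results.

\begin{itemize}
\item[{\bf (F1)}] \cite[Section 2]{DMM} With analytic functions evaluated by their Taylor series, $\K$ is
an elementary extension of the real field with restricted analytic functions. In particular, the
minimization problems below have solutions in $\K$, and the Lagrange multiplier rule applies to them.

\item[{\bf (F2)}] \cite[Corollary 7]{ADH} If $y \in \K^k$ and $(s, y, y', y'')$ satisfies a
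semialgebraic condition with real coefficients, then some $k$-tuple of germs in a Hardy field satisfies
the same condition for all small $s > 0$.
\end{itemize}

The cited form of {\bf (F2)} concerns systems of differential polynomial equations and inequalities that
are solvable in the field of transseries. That field contains $\K$, with $1/s$ as its variable, and a
semialgebraic condition is a finite disjunction of such systems.

The next two lemmas are an abstract version of the iteration in \cite{yuan}. Fix $\kappa \in \R$, a set
$X \subset \K^{2d}$ and a function $\Psi : X \to \K$. For real $m$, call $\xi$ an \emph{$m$-gradient} of
$\Psi$ at $y \in X$ if
$$
\Psi(x) - \Psi(y) - \ip{\xi}{x-y} \; \geq \; - \tfrac12 m_1 s^\kappa |x-y|^2
\qquad \mbox{for all } x \in X \mbox{ and all real } m_1 > m.
$$

\begin{lemma} \label{lem:compare}
Suppose that $\hat y$ minimizes $\Psi(x) + \ip{p}{x} + \frac12 m s^\kappa |x - w|^2$ on $X$.
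\begin{itemize}
\item[{\bf (i)}] The vector $-p - m s^\kappa (\hat y - w)$ is an $m$-gradient of $\Psi$ at $\hat y$.
\item[{\bf (ii)}] Let $\xi$ be an $m_0$-gradient at $y$, with $m_0 < m$. If $p + \xi = O(s^{\kappa + b})$
and $w - y = O(s^b)$, then $\hat y - y = O(s^b)$ and
$\Psi(\hat y) - \Psi(y) + \ip{p}{\hat y - y} = O(s^{\kappa + 2b})$.
\end{itemize}
\end{lemma}

\pf
Part {\bf (i)} follows by expanding the square about $\hat y$. For {\bf (ii)}, put $h = \hat y - y$ and
choose $m_1 \in (m_0, m)$. The definition of $\xi$ and the minimality of $\hat y$ give
$$
\ip{p + \xi}{h} - \tfrac12 m_1 s^\kappa |h|^2 \; \leq \; \Psi(\hat y) - \Psi(y) + \ip{p}{h}
\; \leq \; - m s^\kappa \ip{y - w}{h} - \tfrac12 m s^\kappa |h|^2 .
$$
The outer terms show that $\frac12 (m - m_1) s^\kappa |h| \leq |p + \xi + m s^\kappa (y-w)|$, so
$h = O(s^b)$. Both outer terms are then $O(s^{\kappa + 2b})$.
\enpf

\begin{lemma} \label{lem:iterate}
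Let $Y_0 \in \K^k$ and $\cB = \{Y : Y - Y_0 = o(s)\}$. Suppose we are given a set
$\cS \subset \cB \times [1, \infty)$ containing $(Y_0, 1)$, and maps $T_\sigma : \cB \to \K^k$ for real
$\sigma > 1$, with the following properties.
\begin{itemize}
\item[{\bf (T1)}] For each $(Y, \beta) \in \cS$ there is a $\beta^+ > \beta$ such that
$T_\sigma W - Y = O(s^b)$ whenever $\sigma > \beta$, $\beta < b \leq \beta^+$ and $W - Y = O(s^b)$.
\item[{\bf (T2)}] If $W \in \cB$ and $T_\sigma W - W = O(s^\sigma)$, then $(T_\sigma W, \sigma) \in \cS$.
\end{itemize}
Then $\cS$ contains a sequence $(Y_j, \beta_j)$ such that $\beta_j \to \infty$ and $Y_j$ converges to a
point of $\cB$.
\end{lemma}

\pf
Order $\cS$ by declaring $(Y, \beta) < (\tilde Y, \tilde \beta)$ if $\beta < \tilde \beta$ and
$\tilde Y - Y = o(s^\beta)$. Take a maximal chain. It has no largest element, because {\bf (T1)} and
{\bf (T2)} with $W = Y$ and $\sigma = b = \beta^+$ produce an element above $(Y, \beta)$.

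Let $\sigma$ be the supremum of the numbers $\beta$ in the chain. For $b < \sigma$, the coefficient of
$s^b$ is the same in all members with $\beta \geq b$. These coefficients define a vector $W \in \cB$ with
well-ordered support, and $W - Y = o(s^\beta)$ for every member $(Y, \beta)$. If $\sigma < \infty$, then
{\bf (T1)} gives $T_\sigma W - Y = o(s^\beta)$ for every member, and hence $T_\sigma W - W = O(s^\sigma)$.
By {\bf (T2)}, $(T_\sigma W, \sigma)$ is an element of $\cS$ above the whole chain, a contradiction. So
$\sigma = \infty$, and $W$ is the required limit.
\enpf

\subsection{Asymptotic Solutions} \label{sec:b}

\noindent {\bf Proof of Theorem \ref{thm:K}(b): }
If $D^2G(0) v = \lambda v$ with $v \neq 0$, then (\ref{eq:anti}) gives $D^2G(0)\, iv = (2 - \lambda) iv$.
The linearization $-i D^2G(0)$ therefore has eigenvalues $\pm \sqrt{\lambda(\lambda - 2)}$. If some
$\lambda$ is negative, the unstable manifold theorem gives the result. We may thus assume that $D^2G(0)$
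is positive semidefinite, so that $G(x) \geq -C|x|^3$ near $0$.

\smallskip
\emph{Step 1: The leading term.} By the curve selection lemma, $G$ takes negative values on every small
sphere about $0$. Let $X = \{x \in \K^{2d} : |x| = s\}$, and let $y_0$ minimize $\Psi = G$ on $X$. Then
$$
y_0 = s \be + o(s), \qquad G(y_0) = -c_0 s^{\kappa + 2} + o(s^{\kappa + 2}),
$$
for some unit vector $\be \in \C^d$, some $c_0 > 0$ and some $\kappa \geq 1$. Put $\cD = s \, d/ds$. For
$x, y \in X$ we have
\begin{equation}
\ip{y}{\cD y} = s^2, \qquad \ip{y}{x - y} = - \tfrac12 |x - y|^2. \label{eq:sphere}
\end{equation}
Define the functions
$$
\mu(b) = c_0 b (2b + \kappa), \qquad \chi(b) = 2 c_0 (b + \kappa + 1),
$$
which are positive and increasing for $b \geq 1$. We have $\nabla G(y_0) = \Lambda_0 y_0$ for some
$\Lambda_0 \in \K$, and $\Lambda_0 s^2 = \cD(G(y_0))$ by (\ref{eq:sphere}). Thus
$\Lambda_0 = - \mu(1) s^\kappa + o(s^\kappa)$. By minimality and (\ref{eq:sphere}), $\nabla G(y_0)$ is a
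$\mu(1)$-gradient at $y_0$.

\smallskip
\emph{Step 2: A complex shift of time.} Our unknown is $Y = (y, \vartheta) \in \K^{2d+1}$, ranging over
the set $\cB$ determined by $Y_0 = (y_0, 0)$. The second component specifies the time derivative
$$
\partial = \theta \cD, \qquad \theta = 2 \sqrt{c_0} \, s^{\kappa/2} (1 + \vartheta/s).
$$
Since $\partial$ raises orders by at least $\kappa/2$, the operators $e^{\tau \partial}$, $\tau \in \C$,
form a group of continuous automorphisms of $\K[i]$. They commute with $\partial$, and
$\overline{e^{\tau \partial} y} = e^{\overline \tau \partial} \overline y$. Expand
$\phi(\tau) = f(e^{\tau \partial} y, \overline y) = \sum_k \phi_k \tau^k$ and define
$$
\cP(Y) \; = \; \phi(i) - i \phi_\tau(i) - \phi(0) \; = \; \sum_{k \geq 2} (1-k) \, i^k \phi_k .
$$
Suppose that
\begin{equation}
\cP(Y) + \nabla G(y) \; = \; 0. \label{eq:formal}
\end{equation}
Since $\phi(0) = \nabla G(y)$, this says that
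$f(e^{i \partial} y, \overline y) = i f_x(e^{i \partial} y, \overline y) \, \partial e^{i \partial} y$.
Applying $e^{-i \partial/2}$, we find that $x = e^{i \partial/2} y$ satisfies
\begin{equation}
i \, g(x) \, \theta s x' = \nabla G(x), \qquad s/2 \leq |x| \leq 2s, \qquad 0 < \theta < 1.
\label{eq:realize}
\end{equation}
By {\bf (F2)}, there are then real functions $x(s)$, $\theta(s)$ satisfying (\ref{eq:realize}) for small
$s > 0$. A small positive solution of $\dot s = s \theta(s)$ exists for all negative time and tends to
$0$, and $x(s(t))$ is the solution of (\ref{eq:K}) we want. It remains to solve (\ref{eq:formal}).

\smallskip
\emph{Step 3: The leading part of $\cP$.} The term with $k = 2$ in $\cP(Y)$ is
$\frac12 g(y) \partial^2 y + \frac12 Q(y)[\partial y, \partial y]$. Hence
$\cP(Y) - \frac12 \partial^2 y$ is a series, with constant coefficients, of monomials in the components of
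$\overline y, y, \partial y, \partial^2 y, \dots$. Each monomial has $j \geq 1$ factors and $k \geq 2$
derivatives in total, with $(j,k) \neq (1,2)$. On $\cB$ such a monomial is $O(s^{j + k \kappa/2})$. If $Y$
changes by $O(s^b)$ with $b > 1$, the monomial changes by $O(s^{b + j - 1 + k \kappa/2})$, and
$j - 1 + k \kappa/2 \geq \kappa + \frac12$. So only
$\frac12 \partial^2 y = \frac12 \theta^2 \cD^2 y + \frac14 \cD(\theta^2) \cD y$ contributes at leading
order. Using $\cD h = b h + o(s^b)$ for $h = O(s^b)$, we obtain, for $Y \in \cB$ and
$(h, \psi) = O(s^b)$ with $b > 1$,
\begin{eqnarray}
\cP(Y) & = & \mu(1) s^{\kappa + 1} \be + o(s^{\kappa + 1}), \label{eq:P0} \\
\cP(Y + (h, \psi)) - \cP(Y) & = & s^\kappa \big( \mu(b) h + \chi(b) \psi \be \big) + o(s^{\kappa + b}).
\label{eq:P1}
\end{eqnarray}

\smallskip
\emph{Step 4: Iteration.} Let $\cS$ consist of the pairs $(Y, \beta) \in \cB \times [1,\infty)$ such that
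$y \in X$, $\nabla G(y)$ is a $\mu(\beta)$-gradient at $y$, and
$\cP(Y) + \nabla G(y) = o(s^{\kappa + \beta})$. By Step 1 and (\ref{eq:P0}), $(Y_0, 1) \in \cS$. Given
$W = (w, \vartheta_W) \in \cB$ and $\sigma > 1$, put $p = \cP(W)$, and let $\hat y$ minimize
$G(x) + \ip{p}{x} + \frac12 \mu(\sigma) s^\kappa |x - w|^2$ on $X$. For some $\Lambda \in \K$,
\begin{equation}
\nabla G(\hat y) + p + \mu(\sigma) s^\kappa (\hat y - w) \; = \; \Lambda \hat y. \label{eq:lagrange}
\end{equation}
Set $T_\sigma W = (\hat y, \, \vartheta_W - \Lambda s^{1 - \kappa}/\chi(\sigma))$.

To check {\bf (T1)}, choose $\beta^+ > \beta$ with $\cP(Y) + \nabla G(y) = O(s^{\kappa + \beta^+})$, and
let $\sigma$, $b$, $W$ be as in that condition. Then $p + \nabla G(y) = O(s^{\kappa + b})$ by
(\ref{eq:P1}). Lemma~\ref{lem:compare}{\bf (ii)} and (\ref{eq:P0}) give $\hat y - y = O(s^b)$ and
$G(\hat y) - G(y) = O(s^{\kappa + 1 + b})$. Pair (\ref{eq:lagrange}) with $\cD \hat y$. Modulo
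$O(s^{\kappa + 1 + b})$,
$$
\Lambda s^2 \; \equiv \; \cD(G(\hat y)) + \ip{p}{\cD \hat y} \; \equiv \; \cD(G(y)) + \ip{p}{\cD y}
\; = \; \ip{\nabla G(y) + p}{\cD y} \; \equiv \; 0 .
$$
Thus $\Lambda s^{1 - \kappa} = O(s^b)$, and $T_\sigma W - Y = O(s^b)$.

To check {\bf (T2)}, suppose that $T_\sigma W - W = O(s^\sigma)$. Then $T_\sigma W \in \cB$ and
$\Lambda = O(s^{\kappa + \sigma - 1}) = o(s^\kappa)$. By Lemma~\ref{lem:compare}{\bf (i)},
$\nabla G(\hat y) - \Lambda \hat y$ is a $\mu(\sigma)$-gradient at $\hat y$. By (\ref{eq:sphere}), so is
$\nabla G(\hat y)$. Finally, (\ref{eq:P1}) and (\ref{eq:lagrange}) give
$$
\cP(T_\sigma W) + \nabla G(\hat y) \; = \; \Lambda (\hat y - s \be) + o(s^{\kappa + \sigma})
\; = \; o(s^{\kappa + \sigma}).
$$

Lemma~\ref{lem:iterate} now applies. Since $\cP$ is continuous by (\ref{eq:P1}), the limit it provides
solves (\ref{eq:formal}).
\enpf

\subsection{A Curve of Equilibria} \label{sec:curve}

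Now let $0$ be a non-strict local minimum. Fix a small closed ball $B$ about $0$ such that $G \geq 0$ and
$g$ is positive definite on a neighborhood of $B$. By the \L ojasiewicz inequalities
\cite[Section 6]{BM}, we may assume that
$$
Z \; = \; \{x \in B : G(x) = 0\} \; = \; \{x \in B : \nabla G(x) = 0\},
$$
and that for some $a \in (0, \frac12]$,
\begin{equation}
\dist(x, Z) \leq C\, G(x)^a, \qquad |\nabla G(x)|^2 \leq C \, G(x) \qquad \mbox{on } B. \label{eq:loj}
\end{equation}
The second bound holds for any smooth function that is nonnegative near $B$. By {\bf (H)}, $Z$ is
semialgebraic. Since $0$ is not isolated in $Z$, the set $Z$ meets every small sphere about $0$.

The set $Z$ may be singular, and solutions need not follow an arbitrary curve in it. The next lemma finds
a curve whose acceleration points into $Z$, like that of a particle sliding along the inside of a convex
wall.

\begin{lemma} \label{lem:curve}
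There is a curve $\zeta(s) \in Z$, with real coordinates in a Hardy field, such that for all small
$s > 0$ we have $s/2 \leq |\zeta(s)| \leq 2s$ and
\begin{equation}
\ip{\alpha(s)}{x - \zeta(s)} \; \geq \; - s^{-3} |x - \zeta(s)|^2 \qquad \mbox{for all } x \in Z,
\label{eq:prox}
\end{equation}
where $\alpha = g(\zeta) \zeta'' + Q(\zeta)[\zeta', \zeta']$.
\end{lemma}

\pf
Let $X$ be the set of $\K$-points of $Z$, and take $\Psi = 0$, $\kappa = -2$ and $\mu(b) = b(b-1)$. Choose
$y_0 \in X$ with $|y_0| = s$, and let $\cB = \{y : y - y_0 = o(s)\}$. For $y \in \cB$, put
$\cP(y) = g(y) y'' + Q(y)[y', y']$. We have $y' = O(1)$, $y'' = o(s^{-1})$ and
$g(y) = \mathrm{Id} + O(s)$. Hence $\cP(y) = o(s^{-1})$, and
\begin{equation}
\cP(y + h) - \cP(y) \; = \; \mu(b) s^{-2} h + o(s^{b-2}) \qquad \mbox{for } h = O(s^b), \; b > 1.
\label{eq:P2}
\end{equation}
Let $\cS$ consist of the pairs $(y, \beta) \in (\cB \cap X) \times [1,\infty)$ for which there is a
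$\mu(\beta)$-gradient $\xi$ at $y$ with $\cP(y) + \xi = o(s^{\beta - 2})$. Taking $\xi = 0$ shows that
$(y_0, 1) \in \cS$. Let $T_\sigma w$ be a minimizer of
$\ip{\cP(w)}{x} + \frac12 \mu(\sigma) s^{-2} |x - w|^2$ on $X$. Choosing $\beta^+ > \beta$ with
$\cP(y) + \xi = O(s^{\beta^+ - 2})$, we get {\bf (T1)} from (\ref{eq:P2}) and
Lemma~\ref{lem:compare}{\bf (ii)}. We get {\bf (T2)} from (\ref{eq:P2}) and
Lemma~\ref{lem:compare}{\bf (i)}.

Lemma~\ref{lem:iterate} gives points $y_j \to y \in \cB \cap X$ whose associated vectors $\xi_j$ tend to
$-\cP(y)$. Each satisfies $-\ip{\xi_j}{x - y_j} \geq - s^{-3} |x - y_j|^2$ on $X$. In the limit,
$\ip{\cP(y)}{x - y} \geq - s^{-3} |x - y|^2$ for all $x \in X$. By the Tarski--Seidenberg theorem, this is a
semialgebraic condition on $(s, y, y', y'')$. So are $y \in X$ and $s/2 \leq |y| \leq 2s$, and {\bf (F2)}
completes the proof.
\enpf

\subsection{A Lipschitz Vector Field}

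We will view the displacement from $\zeta(s)$ as a particle in a steep, time-dependent potential. The next
lemma shows that the time dependence can be compensated by a Lipschitz motion of space, uniformly in the
steepness. It relies on the following theorem.

\begin{itemize}
\item[{\bf (F3)}] \cite[Theorem 1.2]{FS} Assign to each point of a pseudometric space a nonempty compact
convex subset of $\R^m$. If the restriction of this assignment to every set of at most $2^m$ points has a
selection with Lipschitz constant at most $\lambda$, then the whole assignment has a selection with
Lipschitz constant at most $C(m) \lambda$.
\end{itemize}

\begin{lemma} \label{lem:field}
Let $P(s, h, \eta)$ be a polynomial in $h \in \R^m$ and $\eta \in \R$ whose coefficients are functions of
$s$ lying in a Hardy field. For every sufficiently small $r > 0$ and every $\delta \in (0,r)$ there are
$C, \eta_0 > 0$ with the following property. If $0 < \eta < \eta_0$ and $h(s)$ is a $C^1$ curve on a compact
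interval $J \subset [\delta, r]$, then there is a Lipschitz map $V : J \to \R^m$ with
$$
|V| \leq C|h|, \qquad |V'| \leq C(|h| + |h'|) \mbox{ a.e.}, \qquad
|P_s + \ip{\nabla_h P}{V}| \leq C |P|,
$$
where $P$ and its partial derivatives are evaluated at $(s, h(s), \eta)$.
\end{lemma}

\pf
Among the semialgebraic sets containing the coefficient vector of $P$ for all small $s$, choose one of least
dimension $k$. If $k = 0$, the coefficients are constant and $V = 0$ works. Otherwise, by cell decomposition,
we may take this set to be the graph of an analytic semialgebraic map over an open set $\Omega \subset \R^k$.
Thus $P(s, h, \eta) = R(u(s), h, \eta)$, where $u(s) \in \Omega$ consists of $k$ of the coefficients, and the
coefficients of $R$ are analytic and semialgebraic on $\Omega$. By the minimality of $k$, the curve $u(s)$
eventually avoids any given semialgebraic set with empty interior.

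Call $u^0 \in \Omega$ \emph{good} if there is a $C > 0$ with the following property. Whenever
$0 < \eta < 1/C$, and $(u_j, h_j) \in \Omega \times \R^m$ for $1 \leq j \leq 2^m$ satisfy
$|u_j - u^0| < 1/C$, there are $m \times k$ matrices $A_j$ such that for all $j$ and $l$,
\begin{equation}
\begin{array}{c}
|A_j| \leq C |h_j|, \qquad |A_j - A_l| \leq C \big( |h_j - h_l| + |h_j| \, |u_j - u_l| \big), \\[0.07in]
|R_u + R_h A_j| \leq C |R| \quad \mbox{at } (u_j, h_j, \eta).
\end{array}
\label{eq:good}
\end{equation}
The points that are not good form a semialgebraic set. We claim that its interior is empty.

Suppose not. Let $\mathbb{F} \subset \R$ be a countable field over which $\Omega$ and $R$ are defined, and
choose a point $u^0$ that is not good and has algebraically independent coordinates over $\mathbb{F}$. For each
large $C$ there are data $\eta, u_j, h_j$ for which (\ref{eq:good}) has no solution. They can be chosen as
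semialgebraic functions of $C$. Then $\eta$ is eventually continuous and decreases to $0$, so we may use it as
the parameter instead. Expand $C$, $u_j$ and $h_j$ in Puiseux series in $\eta$, and regard them as elements of
$\K$, with $\eta$ as the series variable. Then $C$ is infinitely large, $u_j = u^0 + o(1)$, and by transfer
(\ref{eq:good}) has no solution over $\K$.

Choose derivations $\dd_1, \dots, \dd_k$ of the field $\R$ that vanish on $\mathbb{F}$ and satisfy
$\dd_p u^0_q = \delta_{pq}$. Extend them to $\K$ by acting on coefficients, and write
$\dd = (\dd_1, \dots, \dd_k)$. Then $\dd \eta = 0$, and $\dd$ does not decrease orders. The chain rule
$\dd (\varphi(u_j)) = \varphi_u(u_j) \, \dd u_j$ holds for each coefficient $\varphi$ of $R$. To see this, take
the minimal polynomial of $\varphi(u^0)$ over $\mathbb{F}(u^0)$. It has a simple root there and, because $u^0$
is generic, it gives an implicit equation for $\varphi$ near $u^0$. Applying $\dd$ to this equation and
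comparing with implicit differentiation gives the rule.

The $k \times k$ matrices $M_j = \dd u_j$ equal $\mathrm{Id} + o(1)$, and $M_j - M_l = \dd(u_j - u_l)$. Put
$A_j = (\dd h_j) M_j^{-1}$. Then
\begin{eqnarray*}
A_j - A_l & = & \dd(h_j - h_l) \, M_l^{-1} + (\dd h_j) \, M_j^{-1} (M_l - M_j) M_l^{-1}, \\
R_u + R_h A_j & = & \dd \big( R(u_j, h_j, \eta) \big) \, M_j^{-1}.
\end{eqnarray*}
Since $\dd$ does not decrease orders, (\ref{eq:good}) holds with some real constant, and therefore with $C$.
This contradiction proves the claim.

For small $r$, then, $u$ is $C^2$ on $(0,r]$ and all its values there are good. Cover $[\delta, r]$ by finitely
many relatively open intervals on each of which $u$ stays within distance $1/C$ of a single good point. On the
intersection of $J$ with one such interval, use the pseudometric
$\varrho(s_1, s_2) = | \int_{s_1}^{s_2} (|h| + |h'|) \, ds |$. Taking $r \leq 1$, we have
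$$
|h(s_1) - h(s_2)| + |h(s_1)| \, |s_1 - s_2| \; \leq \; 2 \varrho(s_1, s_2).
$$
Assign to $s$ the compact convex set
$$
\{ V \in \R^m : |V| \leq C_1 |h(s)|, \; |P_s + \ip{\nabla_h P}{V}| \leq C_1 |P| \}.
$$
Given $2^m$ points $s_j$, apply (\ref{eq:good}) with $u_j = u(s_j)$ and $h_j = h(s_j)$. For $C_1$ large, the
vectors $V_j = A_j u'(s_j)$ form a $C_1$-Lipschitz selection, and $C_1$ does not depend on $\eta$ or $h$. By
{\bf (F3)} there is a Lipschitz selection on the whole interval, and it satisfies the three required bounds.
These bounds are preserved, with a larger constant, when the selections are combined by a fixed smooth
partition of unity in $s$.
\enpf

\subsection{Drift Along the Curve} \label{sec:drift}

\noindent {\bf Proof of Theorem \ref{thm:K}(c): }
Take $\zeta$ and $\alpha$ from Lemma~\ref{lem:curve}, $U$ from Lemma~\ref{lem:newton}, and $a$ from
(\ref{eq:loj}). For a small parameter $\eta > 0$, put
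$$
\Phi(s,h) \; = \; \eta^{-2} U(\zeta(s) + h) + \ip{\alpha(s)}{h}.
$$
Fix an integer $N$ with $aN/2 \geq 2 + 2a$, and let $P(s,h,\eta)$ be the Taylor polynomial of $\eta^2 \Phi$ of
degree $N$ in $h$. Since $U(\zeta(s)) = 0$ and $\nabla U$ is rational, the coefficients of $P$ lie in a Hardy
field. Choose $r$ so small that $\zeta$ is $C^4$ on $(0,r]$, lies in the interior of $B$, and satisfies
Lemma~\ref{lem:curve} there, and so that Lemma~\ref{lem:field} applies to $P$.

Let $0 < \delta < r$. In this proof $O(\cdot)$ has its usual meaning, and constants may depend on $\delta$ but
not on $\eta$. Use the slow time $s = \delta + \eta t$, so that (\ref{eq:K}) becomes
$i \eta \, g(x) x' = \nabla G(x)$. Consider the solution with
$$
x(\delta) \; = \; \zeta(\delta) + \tfrac{i}{2} \eta \, \zeta'(\delta),
$$
and put $h = x - \zeta$. We will show that
\begin{equation}
h(s) = O(\eta^a) \qquad \mbox{for } \delta \leq s \leq r. \label{eq:shadow}
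\end{equation}
For small $\eta$, this solution starts within $3 \delta$ of $0$ and reaches $|x| \geq r/3$. Since $r$ does not
depend on $\delta$, this will prove the theorem.

Let $J = [\delta, s_1]$ be the largest subinterval of $[\delta, r]$ of this form on which
$|h| \leq \eta^{a/2}$. By conservation of $G$ and (\ref{eq:loj}), on $J$ we have
\begin{equation}
G(x) = O(\eta^2), \qquad \nabla G(x) = O(\eta), \qquad x' = O(1). \label{eq:apriori}
\end{equation}
Abbreviate $g = g(x)$, and define the relative energy
$$
E \; = \; \tfrac12 \ip{g h'}{h'} + \Phi(s,h).
$$

\emph{Step 1: A lower bound for $E$.} Differentiating $\nabla G(\zeta) = 0$ once and twice gives
$D^2G(\zeta) \zeta' = 0$ and $D^3G(\zeta)[\zeta', \zeta', h] = - \ip{D^2G(\zeta) h}{\zeta''}$. Also
$D^2G(\zeta) h = \nabla G(x) + O(|h|^2)$. Therefore
\begin{equation}
D^2G(x) \zeta' = O(|h|), \qquad \ip{D^2G(x) \zeta'}{\zeta'} = O(\eta + |h|^2). \label{eq:kernel}
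\end{equation}
Put $y = x - \frac i2 \eta \zeta'$. Expanding about $x$, and using (\ref{eq:anti}) and (\ref{eq:kernel}), we
find
\begin{eqnarray}
2G(y) & = & 2G(x) - \eta \ip{\nabla G(x)}{i \zeta'} + \tfrac12 \eta^2 \ip{g \zeta'}{\zeta'}
+ O(\eta^3 + \eta^2 |h|^2), \label{eq:Gy} \\
\nabla G(y) & = & i \eta \, g h' + O(\eta^2 + \eta |h|). \label{eq:dGy}
\end{eqnarray}
On the other hand, $\eta g x' = -i \nabla G(x)$ and the definition of $U$ give
$$
\eta^2 E \; = \; 2G(x) - \eta \ip{\nabla G(x)}{i \zeta'} + \tfrac12 \eta^2 \ip{g \zeta'}{\zeta'}
+ \eta^2 \ip{\alpha}{h}.
$$
Comparing with (\ref{eq:Gy}),
\begin{equation}
E \; = \; 2 \eta^{-2} G(y) + \ip{\alpha}{h} + O(\eta + |h|^2). \label{eq:E}
\end{equation}
By (\ref{eq:loj}) and (\ref{eq:dGy}), $|h'|^2 \leq C(\eta^{-2} G(y) + \eta^2 + |h|^2)$. Next,
$G(y) = O(\eta^2)$ by (\ref{eq:apriori}) and (\ref{eq:Gy}). So (\ref{eq:loj}) provides a point $x_* \in Z$ with
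$x_* - \zeta = h + O(\eta^{2a})$. Inequality (\ref{eq:prox}) at $x_*$ gives
$\ip{\alpha}{h} \geq -C(|h|^2 + \eta^{2a})$. Together these estimates yield
\begin{equation}
E \; \geq \; C^{-1} |h'|^2 - C(|h|^2 + \eta^{2a}). \label{eq:coercive}
\end{equation}
At $s = \delta$ we have $y = \zeta(\delta) \in Z$ and $h = O(\eta)$. By (\ref{eq:dGy}) and (\ref{eq:E}), $h'$
and $E$ are also $O(\eta)$ there.

\smallskip
\emph{Step 2: The growth of $E$.} By Lemma~\ref{lem:newton}, $g x'' + Q(x)[x',x'] = - \eta^{-2} \nabla U(x)$.
Subtracting the definition of $\alpha$ and using (\ref{eq:apriori}), we get
$$
g h'' \; = \; - \nabla_h \Phi + O(|h| + |h'|), \qquad g' = O(1).
$$
Let $V$ be given by Lemma~\ref{lem:field} for the curve $h$ on $J$. Almost everywhere on $J$,
$$
E' = \Phi_s + O(|h|^2 + |h'|^2), \qquad
\ip{g h'}{V}' = - \ip{\nabla_h \Phi}{V} + O(|h|^2 + |h'|^2).
$$
The function $\Phi - \eta^{-2} P$ and its first partial derivatives are $O(\eta^{-2} |h|^N) = O(\eta^{2a})$ on
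$J$. Hence $\Phi_s + \ip{\nabla_h \Phi}{V} = O(|\Phi| + \eta^{2a})$, and
\begin{equation}
\big( E - \ip{g h'}{V} \big)' \; = \; O(|\Phi| + |h|^2 + |h'|^2 + \eta^{2a}). \label{eq:growth}
\end{equation}

Now set $\cE = E - \ip{g h'}{V} + C_1 (|h|^2 + \eta^{2a})$. Since $V = O(|h|)$, inequality
(\ref{eq:coercive}) shows that for $C_1$ large, $|h|^2 + |h'|^2 + \eta^{2a} \leq C \cE$. It follows that $E$ and
$\Phi$ are $O(\cE)$, so (\ref{eq:growth}) gives $\cE' \leq C \cE$ almost everywhere. The function $\cE$ is
Lipschitz and $\cE(\delta) = O(\eta^{2a})$. By Gronwall's inequality, $h = O(\eta^a)$ on $J$. For small $\eta$
this is strictly less than $\eta^{a/2}$, so $J = [\delta, r]$ and (\ref{eq:shadow}) holds.
\enpf

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
The same argument applies to $\ddot x = -\nabla U(x)$ when $U$ is a polynomial with a non-strict local minimum
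$U(0) = 0$. Take $g = \mathrm{Id}$ and $Q = 0$, let $Z$ be the set of zeros of $U$ in $B$, and start with
$x(\delta) = \zeta(\delta)$ and $x'(\delta) = \zeta'(\delta)$. Conservation of energy gives
$0 \leq U(x) = O(\eta^2)$ and $x' = O(1)$. Then (\ref{eq:coercive}) follows directly from (\ref{eq:prox}) and
the \L ojasiewicz inequality for $U$, and Step 2 is unchanged. Together with \cite{yuan}, this shows that an
equilibrium of a polynomial potential is Lyapunov stable if and only if it is a strict local minimum.
\end{remark}

\subsection{Two Consequences}

\begin{cor} \label{cor:finite}
For every choice of positive circulations, the number of nonlinearly stable relative equilibria, up to rotation
and scaling, is finite and bounded in terms of $n$. The same is true of the stable definite relative equilibria
for mixed signs.
\end{cor}

\pf
An analytic function is locally constant on its critical set, so a strict local minimum of $G$ is an isolated
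critical point. Normalize by $|\omega| = 1$. By Theorem~\ref{thm:main}, the circle $\gamma$ of a stable definite
solution is a connected component of the set of relative equilibria. This set is semialgebraic, of complexity
bounded in terms of $n$, so its number of components is bounded in terms of $n$.
\enpf

\begin{cor} \label{cor:jet}
There is an integer $N$, depending only on $n$, such that a definite relative equilibrium is nonlinearly stable
if and only if the Taylor polynomial $G_N$ of degree $N$ satisfies $G_N(x) \geq \epsilon |x|^N$ near $0$ for some
$\epsilon > 0$. In particular, stability of definite relative equilibria is a semialgebraic condition on
$(\Gamma_1, \dots, \Gamma_n, z_0)$.
\end{cor}

\pf
The inequality makes $0$ a strict local minimum of $G$. Conversely, suppose that $0$ is one. Then
$\psi(\rho) = \min_{|x| = \rho} |\nabla G(x)|$ is positive for small $\rho > 0$. It is semialgebraic of bounded
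complexity, so it satisfies an equation $R(\rho, \psi) = 0$, where $R$ is a nonzero polynomial of degree less than
some $N = N(n)$. After removing factors of $\psi$, we may assume that $R(\rho, 0) \not\equiv 0$. Then
$|R(\rho, 0)| \leq C \psi(\rho)$ gives $\psi(\rho) \geq C^{-1} \rho^{N-1}$.

For small $\rho$, choose a minimizer $x(\rho)$ of $G$ on the sphere $|x| = \rho$ that is $C^1$ in $\rho$. The
gradient at $x(\rho)$ is radial, so $|\frac{d}{d\rho} G(x(\rho))| = |\nabla G(x(\rho))| \geq C^{-1} \rho^{N-1}$.
This derivative has constant sign, which must be positive. Integrating gives $G(x) \geq \epsilon |x|^N$, and the
same holds for $G_N$ with a smaller $\epsilon$. The last assertion follows because the derivatives of $\cH$ at $0$
are rational in the data.
\enpf

\section{A Symmetric Example} \label{sec:example}

Place three vortices of unit circulation at the points $\rho^j$, where $\rho = e^{2 \pi i/3}$, and a fourth of
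circulation $\nu \notin \{0, -1, -3\}$ at the origin. Then $\Gamma = 3 + \nu$, $L = 3(1 + \nu)$ and $I_0 = 3/2$. The
space $\cW$ is parametrized by $(p,q) \in \C^2$ through
$$
x_j = p \rho^{2j} + \frac{\nu q}{\nu + 3} \quad (j = 1,2,3), \qquad x_4 = - \frac{3q}{\nu + 3}.
$$
We find $(x,x) = 3(|p|^2 + \frac{\nu}{\nu + 3} |q|^2)$, so the configuration is definite exactly when $\nu > 0$ or
$\nu < -3$. Multiplying out the mutual differences gives
$$
\cH - \cH(0) = \frac{3(1 + \nu)}{2} \ln \Big( 1 + |p|^2 + \frac{\nu}{\nu + 3} |q|^2 \Big)
- \ln |1 - p^3| - \nu \ln |1 - 3pq + p^3 + q^3| .
$$
The quadratic part is
$$
\frac{3(1 + \nu)}{2} \Big( |p|^2 + \frac{\nu}{\nu + 3} |q|^2 \Big) + 3 \nu \re (pq),
$$
which is definite if and only if $\nu(1 - \nu)/(\nu + 3) > 0$. The configuration is therefore stable for
$0 < \nu < 1$ and for $\nu < -3$, in agreement with \cite{CS} and \cite{ohsawa}. For $\nu > 1$ it is a saddle and is
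unstable.

At $\nu = 1$, no eigenvalue of the linearization has positive real part, and
$$
\cH - \cH(0) \; = \; 3 \, |p + \overline q/2|^2 - \re (q^3) + O(|x|^4).
$$
Along the real line $p = -q/2$ this equals $-q^3 + O(q^4)$, so $0$ is not a local minimum. By
Theorem~\ref{thm:main}, the centered triangle of four identical vortices is unstable, and some other solution
converges to it in backward time.

\section{Conclusion}

For vortices of one sign, and more generally for definite relative equilibria, Dirichlet's criterion is necessary as
well as sufficient. If the energy has no extremum, there is an asymptotic solution. If it has a non-strict extremum,
nearby solutions drift along a curve of relative equilibria.

Two questions are left open. The first is whether every local minimum is strict when the circulations are positive.
This is so whenever there are finitely many relative equilibria, hence for $n \leq 5$ \cite{yu, YZ} and for generic
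circulations \cite{xue}. In those cases nonlinear stability is equivalent to being a local minimum. The second is the
nonlinear stability of relative equilibria that are not definite. These are always saddles of the energy, and our
theorem makes no assertion about them.

\end{document}
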